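\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nc}{{\rm {\bf L}}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\del}[1]{{\langle #1 \rangle}}

\begin{document}
\title[Cluster complexes and noncrossing partitions]
{$h$-vectors of cluster complexes and noncrossing partitions by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-vector of the cluster complex of a finite root system is known
to list the rank numbers of the corresponding noncrossing partition
lattice. A short case-free proof of this theorem is given. The
$h$-vector of any pure simplicial complex is determined by those of its
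vertex links through a linear recurrence, and a double count of
factorizations of a Coxeter element shows that the rank numbers obey
the same recurrence. The analogous statement for the positive part of
the complex follows.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $W$ be a finite real reflection group of rank $n$ and let $\Phi$ be
a root system for $W$, not necessarily irreducible or crystallographic.
Two central objects of Coxeter--Catalan combinatorics are attached to
these data. One is the cluster complex $\Delta(\Phi)$ of S.~Fomin and
A.~Zelevinsky \cite{FZ}, a simplicial complex whose vertices are the
positive roots and the negative simple roots. The other is the lattice
$\nc_W$ of noncrossing partitions \cite{Be, BW1}, which consists of the
elements of $W$ lying below a Coxeter element in the reflection length
order. Their definitions (see Section \ref{pre}) have little in common,
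yet they are related as follows.

\begin{theorem}
For every finite root system $\Phi$ of rank $n$ and every $0 \le k \le
n$, the lattice $\nc_W$ has exactly $h_k(\Delta(\Phi))$ elements of
rank $k$. In particular, $\nc_W$ has as many elements as $\Delta(\Phi)$
has facets.
\label{thm0}
\end{theorem}

This was first checked type by type; see \cite[Theorem 5.9]{FR1}.
C.~Athanasiadis, T.~Brady, J.~McCammond and C.~Watt \cite{ABMW} gave a
case-free proof. They work with the realization of $\Delta(\Phi)$ found
in \cite{BW2}, construct a shelling, and build a bijection from the
facets to $\nc_W$ which is adapted to it. Other bijective approaches
pass through Coxeter-sortable elements \cite{Re1, RS1, RS2}, quiver
representations \cite{IT}, subword complexes \cite[Section 5.7]{STW} or
two refinements of the reflection length order \cite{BJ}. More
recently, subword models for clusters and noncrossing partitions have
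been related through a reciprocity in the Hecke algebra \cite{DW}.

The purpose of this paper is to show that Theorem \ref{thm0} follows
from a single double count. If $h_k = h_k(\Delta(\Phi))$, then an
elementary identity, familiar from P.~McMullen's proof of the upper
bound theorem \cite{Mc}, states that
\[ (n-k) \, h_k + (k+1) \, h_{k+1} \ = \ \sum_v \, h_k(\lk(v)), \]
where $v$ runs through the vertices. The links are cluster complexes of
rank $n-1$, so it is enough to prove the matching identity for $\nc_W$.
Its two sides turn out to be $\#P + \#Q$ and $\#(P \cup Q) + \#(P \cap
Q)$ for two explicit sets $P$ and $Q$ of factorizations of a Coxeter
element. The union accounts for the positive roots and the intersection
for the negative simple roots. Beyond the definitions, only textbook
facts on roots and reflection length are assumed. We use no geometric
realization or shelling of $\Delta(\Phi)$, no bijection between its
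facets and $\nc_W$, no Coxeter plane and no lattice property. On the
other hand, the argument is purely enumerative and does not produce the
bijection or the shelling of \cite{ABMW}.

The ingredients have clear precedents. Rotating a root in order to pass
to a parabolic subsystem is the method by which faces are counted in
\cite[Proposition 3.7]{FZ} and \cite[Proposition 8.3]{FR2}. N.~Reading
\cite{Re2} applied it to chains in $\nc_W$ having a step of rank one,
and Proposition \ref{prop:link} combines these two uses; see \cite{DJ}
for further recursions in this spirit. The closest earlier work on the
side of $\nc_W$ is that of P.~Biane and M.~Josuat-Verg\`es \cite{BJ}.
The comparison of signs in our double count is a form of their
Proposition 3.3, and the resulting identity can also be extracted from
their results (Remark \ref{rem:edges}). What appears to be new is the
observation that this identity is McMullen's, and hence that it proves
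Theorem \ref{thm0} by itself.

\medskip
The paper is organized as follows. Section \ref{pre} fixes notation and
states the standard facts we need. Section \ref{links} identifies the
vertex links of $\Delta(\Phi)$ and Section \ref{count} contains the
double count. In Section \ref{hvec} we deduce Theorem \ref{thm0},
together with its counterpart for the positive part of $\Delta(\Phi)$.

\section{Preliminaries}
\label{pre}

The group $W$ acts on $\RR^n$, all roots have unit length and
$R(\beta)$ is the reflection with root $\beta$. We fix a simple system
$\Pi$, with positive system $\Phi^+$, and write $[x : \alpha]$ for the
coefficient of $\alpha \in \Pi$ in the expansion of $x \in \RR^n$ in
the basis $\Pi$. For $J \subseteq \Pi$ we denote by $V_J$ the span of
$J$, by $\Phi_J$ the root system $\Phi \cap V_J$ and by $W_J$ its
reflection group. We abbreviate $\Pi \setminus \{\alpha\}$ as
$\del{\alpha}$. Note that
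\begin{equation}
[w(x) : \alpha] = [x : \alpha] \ \ \ \text{for all } w \in
W_{\del{\alpha}} \text{ and } x \in \RR^n.
\label{eq:coef}
\end{equation}
Our reference for reflection groups is \cite[Chapter 1 and Section
3.16]{Hu}.

\subsection{Reflection length and the lattice $\nc_W$.}

Let $\ell(w)$ be the least number of reflections with product $w$ and
let $\mM(w)$ be the image of $I - w$, where $I$ is the identity.
Carter's lemma \cite{Ca}, \cite[Section 2]{BW1} states that $\ell(w) =
\dim \mM(w)$. We write $u \preceq w$ if $\ell(u) + \ell(u^{-1}w) =
\ell(w)$. This partial order is invariant under conjugation and has rank
function $\ell$. We set
\[ \Phi^+(w) = \Phi^+ \cap \mM(w), \qquad
   N_k(w) = \# \{ u \preceq w : \ \ell(u) = k \}. \]
A \emph{Coxeter element} is a product of all the simple reflections, in
some order. Coxeter elements fix no nonzero vector and are all
conjugate. The poset $\nc_W$ is the interval $[I, c]$ below any one of
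them. The following consequences of Carter's lemma are standard.

\begin{lemma}
\begin{enumerate}
\itemsep=0pt
\item[(i)] If $\ell(uv) = \ell(u) + \ell(v)$, then $u, v \preceq uv$
and $\mM(uv) = \mM(u) \oplus \mM(v)$.
\item[(ii)] A root $\beta$ lies in $\mM(w)$ if and only if $w R(\beta)$,
or equivalently $R(\beta) w$, has length $\ell(w) - 1$.
\item[(iii)] If $c$ is a Coxeter element of $W_J$, then the interval
$[I, c]$ of $W$ is contained in $W_J$ and is the poset $\nc_{W_J}$.
\end{enumerate}
\label{lem:basic}
\end{lemma}
\begin{proof}
For (i), note that $v^{-1}(uv)$ is conjugate to $u$ and that $\mM(uv)
\subseteq \mM(u) + \mM(v)$. Part (ii) is in \cite[Section 2]{BW1}. Part
(iii) follows from (i), since $W_J = \{w \in W: \mM(w) \subseteq V_J\}$
and since $\dim \mM(w)$ is the same in $W_J$ as in $W$.
\end{proof}

\subsection{The Coxeter element $\gamma$.}
\label{gamma}

Split $\Pi$ into two orthonormal sets $\Pi_1$ and $\Pi_2$, possibly
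empty, and let $\gamma_i$ be the product of the reflections $R(\alpha)$
for $\alpha \in \Pi_i$. The involution $\gamma_i$ negates the roots in
$\Pi_i$ and permutes the other positive roots. We work with the Coxeter
element
\[ \gamma = \gamma_1 \gamma_2 = R(\alpha_1) R(\alpha_2) \cdots
R(\alpha_n), \]
where $\alpha_1,\dots,\alpha_n$ lists $\Pi_1$ and then $\Pi_2$. We write
$\gamma_J$ for the Coxeter element of $W_J$ obtained by keeping only the
factors with $\alpha_i \in J$. Since the displayed word is reduced, the
positive roots which $\gamma$ makes negative are the $n$ distinct roots
$\beta_i = R(\alpha_n) \cdots R(\alpha_{i+1}) \, \alpha_i$. They satisfy
\begin{equation}
\gamma R(\beta_i) = \gamma_{\del{\alpha_i}} \ \ \ \text{and} \ \ \
[\beta_i : \alpha_i] = 1.
\label{eq:beta}
\end{equation}

\subsection{Cluster complexes.}

Let $\Phi_{\ge -1} = \Phi^+ \cup (-\Pi)$. For $\{i, j\} = \{1, 2\}$, let
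$\tau_i$ be the involution of $\Phi_{\ge -1}$ which fixes each element
of $-\Pi_j$ and agrees with $\gamma_i$ elsewhere. \emph{Compatibility}
is the unique symmetric relation on pairs of distinct elements of
$\Phi_{\ge -1}$ such that
\begin{enumerate}
\itemsep=0pt
\item[(C1)] for $\alpha \in \Pi$, the root $-\alpha$ is compatible with
$\beta$ if and only if $[\beta : \alpha] = 0$,
\item[(C2)] $\tau_1$ and $\tau_2$ preserve the relation;
\end{enumerate}
see \cite[Section 3.1]{FZ} and, for noncrystallographic or reducible
$\Phi$, \cite[Section 2]{FR2}. The faces of $\Delta(\Phi)$ are the sets
of pairwise compatible roots. The complex depends neither on the lengths
of the roots nor on the splitting of $\Pi$. Its \emph{positive part}
$\Delta_+(\Phi)$ consists of the faces contained in $\Phi^+$.

\subsection{$h$-vectors and links.}

The $h$-vector of a simplicial complex $\Delta$ of dimension $n-1$ is
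defined by
\[ h(\Delta, x) \ = \ \sum_{k=0}^n \, h_k(\Delta) \, x^k \ = \
\sum_{F \in \Delta} \, x^{\#F} (1-x)^{n - \#F}, \]
where the empty face is included. Thus $h_0(\Delta) = 1$ and, if
$\Delta$ is pure, $h(\Delta, 1)$ is the number of facets. The
\emph{link} $\lk(v)$ of a vertex $v$ is the complex with faces $F
\setminus \{v\}$, for $v \in F \in \Delta$.

\begin{lemma} {\rm (cf.\ \cite{Mc})}
If $\Delta$ is pure of dimension $n-1$ and $0 \le k < n$, then
\[ (n-k) \, h_k(\Delta) + (k+1) \, h_{k+1}(\Delta) \ = \ \sum_v \,
h_k(\lk(v)), \]
where the sum is over the vertices of $\Delta$.
\label{lem:mcm}
\end{lemma}
\begin{proof}
A face with $m$ vertices contributes $m x^{m-1} (1-x)^{n-m}$ to $\sum_v
h(\lk(v), x)$. It contributes the same amount to $n \, h(\Delta, x) +
(1-x) \frac{d}{dx} h(\Delta, x)$. Now compare coefficients of $x^k$.
\end{proof}

\section{Vertex links}
\label{links}

The following simple device will be used three times.

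\begin{lemma}
Let $A$ be a nonempty set of positive roots. There exist an element $g$
of the group generated by $\gamma_1$ and $\gamma_2$, and a labeling
$\{i, j\} = \{1, 2\}$, such that
\begin{enumerate}
\itemsep=0pt
\item[(i)] $g(A)$ is contained in $\Phi^+$ and meets $\Pi_i$,
\item[(ii)] $g \gamma g^{-1} = \gamma_i \gamma_j$,
\item[(iii)] some automorphism of $\Delta(\Phi)$ agrees with $g$ on $A$.
\end{enumerate}
\label{lem:rotate}
\end{lemma}
\begin{proof}
The sum of the roots in a $\gamma$-orbit is fixed by $\gamma$, hence is
zero, so every orbit contains a negative root. Therefore, if we apply
$\gamma_1, \gamma_2, \gamma_1, \dots$ to $A$ in turn, some step produces
a negative root. Let $\gamma_i$ be the first step to do so and let $g$
be the composite of the steps before it. Then (i) holds. Each step
interchanges $\gamma_1 \gamma_2$ and $\gamma_2 \gamma_1$ by conjugation,
which gives (ii). Part (iii) holds because $\tau_1, \tau_2$ agree with
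$\gamma_1, \gamma_2$ on positive roots.
\end{proof}

The next statement is a basic property of cluster complexes
\cite[Proposition 3.3]{FZ}. We include a proof so that the whole
argument is visibly case-free. The criterion used in it is a variant of
the description of compatibility by the Euler form of a quiver
\cite{MRZ}, and $\omega$ is essentially the skew form of \cite{RS2}.

\begin{lemma}
Two elements of $(\Phi_J)_{\ge -1}$ are compatible in $\Phi_J$ if and
only if they are compatible in $\Phi$.
\label{lem:restrict}
\end{lemma}
\begin{proof}
By (C1) only pairs of positive roots need to be considered. Decompose
each $x \in \RR^n$ as $x_1 + x_2$, with $x_i$ in the span of $\Pi_i$,
and set
\[ \omega(x, y) \ = \ x_1 \cdot y_2 - x_2 \cdot y_1 \ = \ x \cdot y_2 -
x_2 \cdot y. \]
We claim that distinct positive roots $\beta, \delta$ are compatible if
and only if $\beta \cdot \delta = |\omega(\beta, \delta)|$. This
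suffices, since the condition reads the same in $\Phi_J$ as in $\Phi$.

We have $(\gamma_1 x)_2 = x_2$, and the self-adjoint map $I + \gamma_1$
annihilates $\Pi_1$. Hence
\[ \omega(\gamma_1 x, \gamma_1 y) + \omega(x, y) \ = \ (I + \gamma_1)
x_2 \cdot y_2 - x_2 \cdot (I + \gamma_1) y_2 \ = \ 0. \]
Thus $\gamma_1$, and by symmetry $\gamma_2$, preserves $|\omega|$. By
Lemma \ref{lem:rotate} for $A = \{\beta, \delta\}$ and by symmetry, we
may assume that $\beta \in \Pi_1$. Then $\omega(\beta, \delta) = \beta
\cdot \delta_2 \le 0$ and $\beta \cdot \delta = [\delta : \beta] + \beta
\cdot \delta_2$, so that
\[ |\omega(\beta, \delta)| - \beta \cdot \delta \ = \ [\delta : \beta] -
2 \, \beta \cdot \delta \ = \ [\gamma_1(\delta) : \beta]. \]
By (C1) this vanishes exactly when $\tau_1(\beta) = -\beta$ is
compatible with $\tau_1(\delta) = \gamma_1(\delta)$. The claim now
follows from (C2).
\end{proof}

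\begin{proposition}
\begin{enumerate}
\itemsep=0pt
\item[(i)] For $\alpha \in \Pi$, the link of $-\alpha$ in $\Delta(\Phi)$
is $\Delta(\Phi_{\del{\alpha}})$.
\item[(ii)] For each $\beta \in \Phi^+$ there exists $\alpha \in \Pi$
such that
\[ \lk(\beta) \cong \Delta(\Phi_{\del{\alpha}}) \ \ \ \text{and} \ \ \
[I, \gamma R(\beta)] \cong \nc_{W_{\del{\alpha}}}. \]
\end{enumerate}
In particular, by induction, $\Delta(\Phi)$ is pure of dimension $n-1$.
\label{prop:link}
\end{proposition}
\begin{proof}
Part (i) follows from (C1) and Lemma \ref{lem:restrict}. For (ii), apply
Lemma \ref{lem:rotate} to $A = \{\beta\}$ and let $\alpha = g(\beta) \in
\Pi_i$. Some automorphism of $\Delta(\Phi)$ takes $\beta$ to $\alpha$,
and $\tau_i$ takes $\alpha$ to $-\alpha$, so the first isomorphism
follows from (i). The element $\gamma R(\beta)$ is conjugate to
$\gamma_i \gamma_j R(\alpha)$ and hence to $R(\alpha) \gamma_i
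\gamma_j$, which is a Coxeter element of $W_{\del{\alpha}}$. The second
isomorphism follows from Lemma \ref{lem:basic} (iii).
\end{proof}

\section{The double count}
\label{count}

We first express the rank of a noncrossing partition as a number of
roots. This fact is known \cite[Section 3]{ABMW}, \cite[Proposition
3.1]{BJ}. We give a direct proof, by the kind of induction on initial
letters of $\gamma$ used in \cite{Re1}.

\begin{lemma}
If $w \preceq \gamma$, then $w(\beta)$ is negative for exactly $\ell(w)$
of the roots $\beta \in \Phi^+(w)$.
\label{lem:inv}
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$, for both ways of numbering $\Pi_1$ and
$\Pi_2$ at once. The case $w = I$ is trivial. Otherwise apply Lemma
\ref{lem:rotate} to $A = \Phi^+(w)$. The element $g$ maps the roots in
$\mM(w)$ onto those in $\mM(g w g^{-1})$ and preserves their signs. So
we may replace $w$ by $g w g^{-1} \preceq \gamma_i \gamma_j$ and, after
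renumbering, assume that $\Phi^+(w)$ contains a root $\alpha \in \Pi_1$.

Write $w = R(\alpha) u$. By Lemma \ref{lem:basic} we have $\ell(u) =
\ell(w) - 1$, $u \preceq w$ and $\mM(w) = \RR \alpha \oplus \mM(u)$.
Moreover $u \preceq R(\alpha) \gamma = \gamma_{\del{\alpha}}$, since
$u^{-1} R(\alpha) \gamma = w^{-1} \gamma$ has length $n - 1 - \ell(u)$.
Hence $u \in W_{\del{\alpha}}$, and $\Phi^+(u)$ consists of those $\beta
\in \Phi^+(w)$ with $[\beta : \alpha] = 0$. We now use (\ref{eq:coef})
and the fact that $\pm \alpha$ are the only roots whose sign is changed
by $R(\alpha)$. Let $\beta \in \Phi^+(w)$.

If $[\beta : \alpha] = 0$, then $u(\beta) \ne \pm \alpha$, so $w(\beta)$
has the same sign as $u(\beta)$. By induction this sign is negative for
exactly $\ell(w) - 1$ such roots $\beta$.

If $[\beta : \alpha] > 0$, then $u(\beta)$ is positive, so $w(\beta)$ is
negative if and only if $\beta = u^{-1}(\alpha)$. This root lies in
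$\alpha + \mM(u)$, so it does belong to $\Phi^+(w)$ and has
$\alpha$-coefficient $1$. This case therefore contributes exactly one
root.
\end{proof}

\begin{proposition}
For $0 \le k < n$ we have
\begin{equation}
(n-k) \, N_k(\gamma) + (k+1) \, N_{k+1}(\gamma) \ = \
\sum_{\beta \in \Phi^+} N_k(\gamma R(\beta)) \ + \
\sum_{\alpha \in \Pi} N_k(\gamma_{\del{\alpha}}).
\label{eq:main}
\end{equation}
\label{prop:count}
\end{proposition}
\begin{proof}
Let $T$ be the set of triples $(u, v, \beta) \in W \times W \times
\Phi^+$ such that
\[ \gamma = u v R(\beta), \qquad \ell(u) = k, \qquad \ell(v) = n-k-1. \]
Since $\ell(\gamma R(\beta)) = n-1$ for every root $\beta$, there are
$N_k(\gamma R(\beta))$ triples with a given last entry $\beta$. Consider
the subsets
\begin{align*}
P &= \{ (u, v, \beta) \in T : \ v(\beta) \text{ is positive} \}, \\
Q &= \{ (u, v, \beta) \in T : \ v(\beta) \text{ and } \gamma(\beta)
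\text{ have opposite signs} \}.
\end{align*}

To count $P$, merge the reflection with $v$, setting $w = v R(\beta) =
u^{-1} \gamma$. By Lemma \ref{lem:basic} (ii), choosing a triple amounts
to choosing $u \preceq \gamma$ of length $k$ and then $\beta \in
\Phi^+(w)$. Here $w \preceq \gamma$ has length $n-k$ and $w(\beta) = -
v(\beta)$. So Lemma \ref{lem:inv} gives
\[ \#P = (n-k) \, N_k(\gamma). \]

To count $Q$, move the reflection past $v$ and merge it with $u$. That
is, let $\delta$ be the positive one of the roots $\pm v(\beta)$ and set
$z = u R(\delta)$, so that $\gamma = z v$. Choosing a triple now amounts
to choosing $z \preceq \gamma$ of length $k+1$ and then $\delta \in
\Phi^+(z)$: one recovers $u = z R(\delta)$, $v = z^{-1} \gamma$ and
$\beta$ as the positive one of $\pm v^{-1}(\delta)$. Since $z$ maps
$v(\beta)$ to $\gamma(\beta)$, the triple lies in $Q$ if and only if
$z(\delta)$ is negative. So Lemma \ref{lem:inv} gives
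\[ \#Q = (k+1) \, N_{k+1}(\gamma). \]

If $\gamma(\beta)$ is positive, then the triple lies in exactly one of
$P$ and $Q$. If $\gamma(\beta)$ is negative, then $\beta$ is one of the
roots $\beta_i$ of Section \ref{gamma}. In that case $v \preceq uv =
\gamma_{\del{\alpha_i}}$, so $v \in W_{\del{\alpha_i}}$ and $[v(\beta) :
\alpha_i] = 1$ by (\ref{eq:coef}) and (\ref{eq:beta}). Thus $v(\beta)$
is positive and the triple lies in both $P$ and $Q$. Consequently
\[ \#(P \cup Q) = \#T = \sum_{\beta \in \Phi^+} N_k(\gamma R(\beta)),
\qquad \#(P \cap Q) = \sum_{i=1}^n N_k(\gamma_{\del{\alpha_i}}), \]
and (\ref{eq:main}) follows.
\end{proof}

\begin{remark}
{\rm The set $T$ is in bijection with the set of cover relations $u
\prec z$ between ranks $k$ and $k+1$ of $[I, \gamma]$. If ${\rm supp}(u)$
denotes the smallest $J$ with $u \in W_J$, then (\ref{eq:main}) says
that the number of these is
\[ (k+1) \, N_{k+1}(\gamma) + \sum_{u \preceq \gamma, \ \ell(u) = k}
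(\#\,{\rm supp}(u) - k). \]
In this form it can also be read off from \cite[Corollary 4.10]{BJ},
the two terms counting the covers which go up and down in the Bruhat
order. Its sum over $k$ is an identity noticed by Reading
\cite[Section 3]{Re2}, who obtained it from the equality between the
numbers of clusters and noncrossing partitions. Here the implication
runs the other way.}
\label{rem:edges}
\end{remark}

\section{$h$-vectors}
\label{hvec}

\noindent \emph{Proof of Theorem \ref{thm0}.} We use induction on $n$,
the case $n = 0$ being trivial. Write $h_k = h_k(\Delta(\Phi))$. By
Proposition \ref{prop:link}, Lemma \ref{lem:basic} (iii) and the
induction hypothesis,
\[ h_k(\lk(\beta)) = N_k(\gamma R(\beta)) \ \ \ \text{and} \ \ \
h_k(\lk(-\alpha)) = N_k(\gamma_{\del{\alpha}}) \]
for all $\beta \in \Phi^+$, $\alpha \in \Pi$ and $0 \le k < n$. Lemma
\ref{lem:mcm} and Proposition \ref{prop:count} therefore give
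\[ (n-k) \, h_k + (k+1) \, h_{k+1} \ = \ (n-k) \, N_k(\gamma) + (k+1) \,
N_{k+1}(\gamma) \]
for $0 \le k < n$. Since $h_0 = 1 = N_0(\gamma)$, it follows that $h_k =
N_k(\gamma)$ for $k = 1, 2, \dots, n$ in turn. Summing over $k$ gives
the statement about facets. \qed

\bigskip
The interpretation of the $h$-vector of $\Delta_+(\Phi)$ found in
\cite[Section 7]{ABMW} is a formal consequence. For this we need one
more standard fact \cite[Section 2]{BW1}: if $u, w \preceq \gamma$ and
$\mM(u) \subseteq \mM(w)$, then $u \preceq w$. It implies that $[I,
\gamma] \cap W_J = [I, \gamma_J]$.

\begin{corollary}
The number of elements of $[I, \gamma]$ of rank $n-k$ which lie in no
subgroup $W_J$ with $J \ne \Pi$ is equal to $h_k(\Delta_+(\Phi))$.
\end{corollary}
\begin{proof}
For $J \subseteq \Pi$ let
\[ p_J(x) = \sum_{F \in \Delta_+(\Phi_J)} x^{\#F} (1-x)^{\#J - \#F},
\qquad q_J(x) = \sum_{w \preceq \gamma_J, \ {\rm supp}(w) = J}
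x^{\#J - \ell(w)}. \]
By (C1) and Lemma \ref{lem:restrict}, the faces of $\Delta(\Phi)$ whose
set of negative roots is $-(\Pi \setminus J)$ are the unions of this set
with the faces of $\Delta_+(\Phi_J)$. The permutation $w \mapsto w^{-1}
\gamma$ of $[I, \gamma]$ exchanges ranks $k$ and $n-k$. Hence Theorem
\ref{thm0} gives
\[ \sum_{J \subseteq \Pi} x^{n - \#J} p_J(x) \ = \ h(\Delta(\Phi), x) \
= \ \sum_{w \preceq \gamma} x^{n - \ell(w)} \ = \ \sum_{J \subseteq \Pi}
x^{n - \#J} q_J(x). \]
By induction on the rank the terms with $J \ne \Pi$ agree, so $p_\Pi =
q_\Pi$. Finally $p_\Pi(1) = q_\Pi(1) > 0$, so $\Delta_+(\Phi)$ has
dimension $n-1$ and $p_\Pi(x) = h(\Delta_+(\Phi), x)$.
\end{proof}

\end{document}
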